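# Ill-Posedness of the Nonlinear Regularized 13-Moment Equations and a Well-Posed Closure of the Same Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The R13 equations are a standard continuum model for rarefied gases, but their well-posedness is known only after linearization. In this paper, we treat the nonlinear equations in three dimensions and prove that they are ill-posed. For each of three common closures, generic small data in $H^k$, $k\ge30$, admit no solution on any time interval, even if a loss of $(k-30)/7$ derivatives is allowed. We then add a two-parameter flux that changes neither the linearized equations nor the super-Burnett order. The Cauchy problem is well-posed near equilibrium exactly when the parameters lie on one line. In that case, small solutions are global and relax exponentially. For one point on this line, we also prove that the steady nonlinear wall problem with Onsager-type boundary conditions is well-posed for small data. The proof yields higher regularity for the linear R13 equations with impermeable walls.

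## 1. Introduction

In this paper, we study the nonlinear regularized 13-moment (R13) equations [17], either on the torus $\mathbb T^3$ or on a bounded smooth domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$. The unknowns are the density $\rho$, the velocity $u$, the temperature $\theta$, the symmetric trace-free stress $\sigma$, and the heat flux $s$. The viscosity $\mu=\mu(\theta)$ is smooth and positive, and $\mathrm{Kn}:=\mu(1)$ is the Knudsen number. We abbreviate
$$p=\rho\theta,\qquad \nu=\mu/\rho,\qquad S=\operatorname{stf}\mathrm Du,\qquad D_t=\partial_t+u\cdot\nabla .$$
With a body force $b$ and an energy source $r$, the conservation laws are
$$
\begin{aligned}
D_t\rho+\rho\operatorname{div}u&=0,\\
\rho D_tu+\nabla p+\operatorname{Div}\sigma&=b,\\
\tfrac32\rho D_t\theta+p\operatorname{div}u+\sigma:\mathrm Du+\operatorname{div}s&=r .
\end{aligned}\tag{1.1}
$$
For Maxwell molecules, the stress and the heat flux obey [16]
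$$
\begin{aligned}
&D_t\sigma+\sigma\operatorname{div}u+2\operatorname{stf}(\mathrm Du\,\sigma)+2pS+\tfrac45\operatorname{stf}\mathrm Ds+\operatorname{DIV}m=-\tfrac p\mu\sigma,\\
&D_ts+\tfrac75s\operatorname{div}u+\tfrac75\mathrm Du\,s+\tfrac25(\mathrm Du)^\top s+\tfrac52(p\mathbf 1+\sigma)\nabla\theta+(\theta\mathbf 1-\tfrac\sigma\rho)\operatorname{Div}\sigma\\
&\qquad-\theta\sigma\nabla\ln\rho+m:\mathrm Du+\operatorname{Div}\big(\tfrac12R+\tfrac16\triangle\mathbf 1+Z\big)=-\tfrac{2p}{3\mu}s .
\end{aligned}\tag{1.2}
$$
In the literature, $Z=0$, and several closures for the highest-order moments $m,R,\triangle$ are in use; see [19] for a comparison. The *original closure*, in the form of [16], is
$$
\begin{aligned}
m&=-2\mu\operatorname{Stf}\big[\mathrm D\tfrac\sigma\rho+\tfrac4{5p}s\otimes\mathrm Du\big],\\
R&=-\tfrac4{7\rho}\operatorname{stf}\sigma^2-\tfrac{24}5\mu\operatorname{stf}\big[\mathrm D\tfrac s\rho+\tfrac1ps\otimes\nabla\theta+\tfrac{10}{7\rho}\sigma S\big],\\
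\triangle&=-\tfrac1\rho|\sigma|^2-12\mu\big[\operatorname{div}\tfrac s\rho+\tfrac5{2p}s\cdot\nabla\theta+\tfrac1\rho\sigma:S\big].
\end{aligned}\tag{O}
$$
The *transformed closure*, introduced for boundary value problems [14, 20], is
$$
\begin{aligned}
m&=\tfrac4{3p}\operatorname{Stf}(s\otimes\sigma)-2\mu\theta\operatorname{Stf}\mathrm D\tfrac\sigma p,\\
R&=\tfrac{20}{7\rho}\operatorname{stf}\sigma^2+\tfrac{64}{25p}\operatorname{stf}(s\otimes s)-\tfrac{24}5\mu\theta\operatorname{stf}\mathrm D\tfrac sp,\\
\triangle&=\tfrac5\rho|\sigma|^2+\tfrac{56}{5p}|s|^2-12\mu\theta\operatorname{div}\tfrac sp .
\end{aligned}\tag{T}
$$
The *linear closure* is
$$m=-2\nu\operatorname{Stf}\mathrm D\sigma,\qquad R=-\tfrac{24}5\nu\operatorname{stf}\mathrm Ds,\qquad\triangle=-12\nu\operatorname{div}s.\tag{L}$$
For $\alpha,\beta\in\mathbb R$, we denote by $(\mathrm T_{\alpha,\beta})$ the closure (T) together with the new flux
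$$Z=-\nu\big[\alpha\,\sigma E+\beta\,(\sigma:E)\mathbf 1\big],\qquad E:=S+\frac{\sigma}{2\mu}.\tag{1.3}$$
Thus, $(\mathrm T_{0,0})$ is (T).

Consider an impermeable wall with outer normal $n$, tangential velocity $u^{\rm w}$, temperature $\theta^{\rm w}$, and accommodation factor $\tilde\chi>0$. There we impose $u_n=0$ and
$$
\begin{aligned}
u_t+m_{nnt}-\tfrac1{\tilde\chi}\sigma_{nt}+\tfrac15s_t&=u^{\rm w}+\mathcal Q_1,\\
\hat R_{nt}+\sigma_{nt}-\tfrac{12}5\tilde\chi s_t&=\mathcal Q_2,\\
\theta+\tfrac15\hat R_{nn}+\tfrac1{15}\hat\triangle-\tfrac1{2\tilde\chi}s_n+\tfrac14\sigma_{nn}&=\theta^{\rm w}+\mathcal Q_3,\\
m_{nnn}-\tfrac32\tilde\chi\sigma_{nn}+\tfrac15s_n&=\mathcal Q_4,\\
(mn)^\circ-\tilde\chi\sigma^\circ&=\mathcal Q_5 .
\end{aligned}\tag{1.4}
$$
The index $t$ marks tangential parts, $^\circ$ is the trace-free part of the tangential $2\times2$ block, and
$$\hat R=R-\tfrac{24}5\nu\operatorname{stf}(\sigma\,\mathrm Du),\qquad\hat\triangle=\triangle-12\nu\,\sigma:\mathrm Du.\tag{1.5}$$
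The $\mathcal Q_i$ are arbitrary smooth functions of $x\in\Gamma$ and of
$$(p-1,\;u,\;\theta-1,\;\sigma,\;s,\;m,\;\hat R,\;\hat\triangle,\;u^{\rm w},\;\mathrm D_\Gamma u^{\rm w},\;\theta^{\rm w}-1)$$
that vanish to second order at the origin of these variables. Up to linear combinations, the linearization of (1.4) is the set of Onsager conditions [13] used in [9], with $\epsilon^{\rm w}=0$.

### 1.1. State of the art and our contribution

The R13 equations are a parabolic regularization of Grad's 13-moment system. They are valued for combining linear stability with super-Burnett order [3, 16, 17]. Lewintan, Theisen, and Torrilhon [9] proved that the steady linear problem is well-posed, and they left higher regularity and the nonlinear system open. Since then, Hu, Lin, Liu, and Cai [5] have treated the time-dependent linear problem and non-Maxwell molecules, and Hu, Li, and Cai [4] have constructed stable finite elements.

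We know of no existence or nonexistence theorem for the nonlinear equations. The closest result is due to Cai, Fan, and Li [2], who showed that Grad's unregularized system loses hyperbolicity arbitrarily close to equilibrium. That result does not apply to R13, because the diffusion changes the principal part. Two questions therefore remain: *Does the regularization make the nonlinear equations well-posed?* If not, *can they be repaired without losing accuracy?*

The answers are no and yes.

1. With (O), (T), or (L), generic small Sobolev data have no local solution. The same holds for $(\mathrm T_{\alpha,\beta})$ if $\alpha+2\beta\neq\frac{36}5$ (Theorem 3.5).
2. If $\alpha+2\beta=\frac{36}5$, small data have unique global solutions, which converge exponentially to equilibrium (Theorem 4.2).
3. If $\alpha=\beta=\frac{12}5$, the steady nonlinear wall problem is also well-posed for small data (Theorem 5.3).

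Several tools are borrowed. Rescaled asymptotic solutions go back to Lax [8] and to Ivrii and Petkov [6]. Nonexistence in Sobolev spaces for nonlinear first-order systems is due to Métivier [11] and to Ndoumajoud and Texier [12]; see also the wave packet testing of Jeong and Oh [7]. Section 4 uses a compensating functional of Shizuta–Kawashima type [15]. In Section 5, the treatment of normal derivatives and of steady transport follows ideas from compressible Navier–Stokes theory [1, 10], and the starting point is the linear theory of [9].

### 1.2. The connection to Euler's equations and the order of accuracy

The following considerations are formal and are not used in the proofs.

Only $\sigma$ and $s$ diffuse. At high frequencies, they are slaved to the other five fields, which then solve a perturbation of Euler's equations. In Euler's equations, two shear waves and the entropy wave share one characteristic speed. A background stress couples these waves, because a shear wave produces entropy through $\sigma:\mathrm Du$. For (O), the triple speed becomes complex, and frequency $\xi$ grows at a rate proportional to $|\xi|$. For (T) and (L), a Jordan block forms, and a pressure gradient causes growth at a rate proportional to $|\xi|^{1/2}$. On the line $\alpha+2\beta=\frac{36}5$, the slaved heat flux cancels the coupling.

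In the Chapman–Enskog scaling, $\nu$ and $\sigma$ are $\mathcal O(\mathrm{Kn})$. So is $E$, which measures the defect in the Navier–Stokes law. Hence, $Z=\mathcal O(\mathrm{Kn}^3)$, and it changes $s$ only by $\mathcal O(\mathrm{Kn}^4)$. All closures $(\mathrm T_{\alpha,\beta})$ therefore give the same super-Burnett equations. This is the same freedom that leads from (O) to (T). For $(\alpha,\beta)=(0,\frac{18}5)$, the whole correction is one extra term in $\triangle$.

At the wall, $\mathrm Du$ is determined up to $\mathcal O(\mathrm{Kn})$ by $\mathrm D_\Gamma u^{\rm w}$ and $\sigma n/\mu$. The extra terms in (1.5) can thus be compensated up to $\mathcal O(\mathrm{Kn}^3)$ by the choice of the $\mathcal Q_i$.

### 1.3. Additional notation

As in [9], $\mathrm D\,\cdot=\cdot\otimes\nabla$. The operators $\operatorname{div},\operatorname{Div},\operatorname{DIV}$ act on the last index of vectors, matrices, and 3-tensors. The symmetric trace-free parts of matrices and 3-tensors are denoted by $\operatorname{stf}$ and $\operatorname{Stf}$.

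We write $\|\cdot\|_j$ for the $H^j$-norm, $(\cdot,\cdot)$ for the $L^2$-product, and $\langle\cdot\rangle$ for the spatial mean. The indices $j,k,\ell$ are integers. Constants may depend on them and on the domain, the closure, $\mu$, $\tilde\chi$, and the $\mathcal Q_i$.

## 2. A hyperbolic–parabolic formulation for the nonlinear R13 equations

We use the variables
$$U=(P,u,\eta,\tau,w),\qquad P=\ln p,\quad\eta=\tfrac52\ln\theta-P,\quad\tau=\frac\sigma p,\quad w=\frac sp .$$
The reference equilibrium is $U=0$, and $\ln\rho=\frac35P-\frac25\eta$. With $g=\operatorname{div}w+\tau:\mathrm Du+w\cdot\nabla P$, the conservation laws become
$$
\begin{aligned}
\tfrac35D_tP+\operatorname{div}u+\tfrac25g&=\tfrac{2r}{5p},\\
D_tu+\theta(\mathbf 1+\tau)\nabla P+\theta\operatorname{Div}\tau&=\tfrac b\rho,\\
\tfrac25D_t\eta+\tfrac25g&=\tfrac{2r}{5p}.
\end{aligned}\tag{2.1}
$$
For $(\mathrm T_{\alpha,\beta})$, we divide (1.2) by $p$ and eliminate $D_tP$. This gives
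$$
\begin{aligned}
\tfrac12D_t\tau+\operatorname{stf}\mathrm Du+\tfrac25\operatorname{stf}\mathrm Dw+\tfrac1{2\mathrm{Kn}}\tau-\nu\operatorname{DIV}\operatorname{Stf}\mathrm D\tau&=F_4,\\
\tfrac25\big[D_tw+\nabla(P+\eta)+\operatorname{Div}\tau+\tfrac2{3\mathrm{Kn}}w+\nu(\mathcal Mw+\mathcal C_\tau u)\big]&=F_5,
\end{aligned}\tag{2.2}
$$
where
$$\mathcal M=-\tfrac65\Delta-\tfrac{12}5\nabla\operatorname{div},\qquad\mathcal C_\tau u=-\alpha\,\tau\operatorname{Div}\operatorname{stf}\mathrm Du-\beta\sum_{i,j}\tau_{ij}\nabla\partial_ju_i .$$
We call the equations in (2.1) and (2.2) *rows 1–5*.

Apart from multiples of $r\tau/p$ and $rw/p$, the terms $F_4,F_5$ are smooth functions of $(U,\mathrm DU)$. We need only three of their properties:

- They vanish to second order at the origin.
- They vanish whenever $(\mathrm DU,\tau,w)=0$.
- The gradient $\nabla\eta$ enters $F_4$ only through $p^{-1}(\operatorname{Stf}\mathrm D\tau)\nabla(\mu\theta)$.

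Perturbations of $U$ are denoted by $V=(\pi,v,\zeta,\psi,y)$. The spatial part of the linearization at $U=0$ is the linear R13 operator
$$
L_0V=\begin{pmatrix}
\operatorname{div}v+\frac25\operatorname{div}y\\
\nabla\pi+\operatorname{Div}\psi\\
\frac25\operatorname{div}y\\
\operatorname{stf}\mathrm Dv+\frac25\operatorname{stf}\mathrm Dy+\frac1{2\mathrm{Kn}}\psi-\mathrm{Kn}\operatorname{DIV}\operatorname{Stf}\mathrm D\psi\\
\frac25\big[\nabla(\pi+\zeta)+\operatorname{Div}\psi+\frac2{3\mathrm{Kn}}y+\mathrm{Kn}\,\mathcal My\big]
\end{pmatrix}.
$$
By the ellipticity result of [9, Sec. 3.1], every unit vector $n$ and every symmetric trace-free $\psi$ satisfy
$$\psi:\operatorname{Stf}(\psi\otimes n)n=|\operatorname{Stf}(\psi\otimes n)|^2\ge c|\psi|^2.\tag{2.3}$$
The first-order part of $L_0$ is skew-adjoint on $\mathbb T^3$, so there
$$(L_0V,V)\ge c\|(\psi,y)\|_1^2.\tag{2.4}$$

The symbols of $\mathcal M$ and $\mathcal C_\tau$ at $n$ are
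$$M(n)=\tfrac65\mathbf 1+\tfrac{12}5n\otimes n,\qquad C(\tau,n)v=\alpha\,\tau\operatorname{stf}(v\otimes n)n+\beta(\tau n\cdot v)n .$$
The next identity is the source of the critical line.

**Lemma 2.1** (Residual heating). *Let $K(\tau,n)=M(n)^{-1}C(\tau,n)$ and $\kappa=1-\frac5{36}(\alpha+2\beta)$. Then*
$$\tau n\cdot v-n\cdot K(\tau,n)v=\kappa\,\tau n\cdot v-\tfrac{5\alpha}{108}\,\tau_{nn}\,v\cdot n .$$

*Proof.* Use $M(n)^{-1}n=\frac5{18}n$ and $\operatorname{stf}(v\otimes n)n=\frac12v+\frac16(v\cdot n)n$. ∎

## 3. Growing modes and nonexistence of solutions

In Sections 3 and 4, the domain is $\mathbb T^3$ and $b=0$, $r=0$. For every closure, the system has the form
$$\mathcal P(U):=\partial_tU+\mathcal N(U,\mathrm DU,\mathrm D^2U)=0$$
with a smooth $\mathcal N$. A solution in $L^\infty(0,t_0;H^\ell)$, $\ell\ge5$, is Lipschitz in time with values in $H^{\ell-2}$, so its initial value is defined.

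### 3.1. Growing modes

Let $\bar U$ be any smooth function near $(t,x)=(0,0)$, and let $L$ be the linearization of $\mathcal P$ at $\bar U$. For a unit vector $n$, let $\varphi$ be the local solution of
$$\partial_t\varphi+\bar u\cdot\nabla\varphi=0,\qquad\varphi(0,x)=n\cdot x .$$
We rescale by $x=\varepsilon X$ and $t=\varepsilon^dz$ with $d\in\{3,6\}$. Conjugation with $e^{\mathrm i\varphi/\varepsilon^6}$ then acts by
$$\nabla\mapsto\varepsilon^{-6}(\mathrm i\nabla\varphi+\varepsilon^5\nabla_X),\qquad\partial_t+\bar u\cdot\nabla\mapsto\varepsilon^{-d}(\partial_z+\varepsilon^{d-1}\bar u\cdot\nabla_X).\tag{3.1}$$

**Definition 3.1.** A value of the jet $(\bar U,\mathrm D\bar U)(0,0)$ is *unstable* if one can choose $n$, $d$, and diagonal matrices $\mathsf R_\varepsilon,\mathsf C_\varepsilon$ with entries in $\{1,\varepsilon,\dots,\varepsilon^9\}$ with the following property. For every $\bar U$ with this jet, the operator
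$$L_\varepsilon=e^{-\mathrm i\varphi/\varepsilon^6}\,\mathsf R_\varepsilon L\,\mathsf C_\varepsilon\,e^{\mathrm i\varphi/\varepsilon^6},$$
written in the variables $(z,X)$, satisfies:

1. Its coefficients are smooth functions of $(\varepsilon,t,x)$ near the origin.
2. Freezing them at the origin leaves an ordinary differential operator $\mathsf P(\partial_z)$.
3. The polynomial $\det\mathsf P$ is not identically zero and has a root $\gamma$ with $\operatorname{Re}\gamma>0$.

In the next two lemmata, all coefficients are evaluated at the origin, and we drop the bars. We write $\tau^\perp=\tau n-\tau_{nn}n$ for the shear stress on the plane normal to $n$.

**Lemma 3.2** (Complex characteristic speeds). *Consider the closure (O). If $|U|$ is small and some unit vector $n$ satisfies $w\cdot n=0$ and $\tau^\perp\ne0$, then the jet is unstable.*

*Proof.* Take $d=6$ and $\mathsf C_\varepsilon=\varepsilon^6$. Let $\mathsf R_\varepsilon$ be $1$ on rows 1–3 and $\varepsilon^6$ on the stress and heat flux equations. By (3.1), conditions 1 and 2 hold. The matrix $\mathsf P$ consists of the first-order terms of rows 1–3 and the second-order terms of the other two equations.

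For small $U$, these two equations determine $(\psi,y)$ as a real linear function of $(\pi,v,\zeta)$, by (2.3) and the invertibility of $M(n)$. Thus, $\det\mathsf P(\gamma)$ is a nonzero multiple of $\det(\gamma+\mathrm iA(U))$ for a real $5\times5$ matrix $A(U)$, which is smooth in $U$ and independent of $u$. It suffices to find a non-real eigenvalue of $A(U)$. By rotational invariance, we may fix $n$.

The matrix $A(0)$ has the eigenvalues $\pm\sqrt{5/3}$ on the components $(\pi,v\cdot n)$, and it vanishes on $\mathcal K=\{\pi=0,\ v\cdot n=0\}$. Hence, $A(U)$ is smoothly similar to a block diagonal matrix with an invertible $2\times2$ block and a $3\times3$ block $A_1(U)$. The derivative $A_1'(0)$ is the compression of $A'(0)$ to $\mathcal K$.

We compute this derivative in the direction $\tau^\sharp=\tau^\perp\otimes n+n\otimes\tau^\perp$. Take the state whose only nonzero component is $\tau^\sharp$, and let $(\pi,v,\zeta)\in\mathcal K$. Since $\sigma/\rho=\theta\tau$, the stress equation gives
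$$\psi=-\tfrac25\zeta\tau^\sharp .$$
For $S=\operatorname{stf}(v\otimes n)$, we have $\tau^\sharp:S=\tau^\perp\cdot v$ and $(\operatorname{stf}(\tau^\sharp S))_{nn}=\frac16\tau^\perp\cdot v$. The normal component of the heat flux equation is therefore
$$\tfrac{18}5\,y\cdot n+\big(\tfrac{12}5\cdot\tfrac{10}7\cdot\tfrac16+2\big)\tau^\perp\cdot v=0,\qquad\text{that is,}\qquad y\cdot n=-\tfrac57\tau^\perp\cdot v .$$
Inserting both relations into row 3 and the transversal part of row 2 yields
$$A_1'(0)\tau^\sharp:\ (\zeta,v)\mapsto\big(\tfrac27\tau^\perp\cdot v,\ -\tfrac25\zeta\tau^\perp\big).$$
This map has the simple eigenvalues $0$ and $\pm2\mathrm i|\tau^\perp|/\sqrt{35}$.

It remains to control the higher-order terms. Let $U^\flat$ arise from $U$ by replacing $\tau$ with $\tau-\tau^\sharp$. Since $w\cdot n=0$, the reflection $\mathbf 1-2n\otimes n$ fixes $\tau-\tau^\sharp$ and $w$, and it reverses $n$. The equations are invariant under reflections, and the reduced symbol is odd in $n$. Thus, $A(U^\flat)$ anticommutes with the map that changes the sign of the single component $v\cdot n$. Its rank is therefore at most two, which forces $A_1(U^\flat)=0$. Consequently,
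$$A_1(U)=A_1'(0)\tau^\sharp+\mathcal O(|U|\,|\tau^\perp|),$$
and $A_1(U)$ has non-real eigenvalues for small $|U|$. ∎

The proof is unchanged if one adds to (O) isotropic terms that are independent of $u$ and are either algebraic, or products of $(\sigma,s)$ with $\mathrm D(\sigma,s)$, or quadratic in $(\sigma,s)$ and linear in $\mathrm DU$. Such terms do not alter $A'(0)$.

**Lemma 3.3** (Unstable Jordan block). *Consider (L), or $(\mathrm T_{\alpha,\beta})$ with $\kappa\ne0$. If $|U|$ is small and some unit vector $n$ satisfies $\tau^\perp\ne0$, then the jet is unstable for a dense set of values of $\mathrm DU$.*

*Proof.* We begin with $(\mathrm T_{\alpha,\beta})$. Take $d=3$ and, blockwise,
$$\mathsf R_\varepsilon=\operatorname{diag}(\varepsilon^3,1,\varepsilon^3,\varepsilon^6,\varepsilon^9),\qquad\mathsf C_\varepsilon=\operatorname{diag}(\varepsilon^6,\varepsilon^3,1,\varepsilon^6,\varepsilon^3).$$
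Insert (3.1) into the linearization of rows 1–5. No negative power of $\varepsilon$ occurs, and the power zero arises exactly from the following terms:

| Row | Terms of order $\varepsilon^0$ |
|---|---|
| 1 | $\mathrm Dv,\ \mathrm Dy$ |
| 2 | $D_tv,\ \nabla\pi,\ \mathrm D\psi,\ \zeta$ |
| 3 | $D_t\zeta,\ \mathrm Dv,\ \mathrm Dy$ |
| 4 | $\mathrm D^2\psi,\ \nabla\zeta$ |
| 5 | $\mathrm D^2y,\ \mathrm D^2v$ |

This proves conditions 1 and 2.

In the system $\mathsf P(\gamma)V=0$, row 5 says $y=-K(\tau,n)v$. By (2.3), row 4 says $\psi=\mathrm i\zeta J$, where the real matrix $J$ depends only on $U$ and $\mathrm D\tau$. By Lemma 2.1, rows 1–3 become
$$n_1\cdot v=0,\qquad\gamma v+\mathrm i\pi n_2+\zeta f=0,\qquad\gamma\zeta+\mathrm i\,q\cdot v=0,\tag{3.2}$$
with the real vectors
$$
\begin{aligned}
q&=\kappa\tau n-\tfrac{5\alpha}{108}\tau_{nn}n,&\qquad n_1&=n+\tfrac25q,\\
f&=\tfrac2{5\rho}(\nabla p+\operatorname{Div}\sigma)-\theta Jn,&n_2&=\theta(\mathbf 1+\tau)n .
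\end{aligned}
$$
For small $U$, we have $n_1\cdot n_2\neq0$. Let $\Pi$ be the projection onto $n_1^\perp$ along $n_2$. For $\gamma\ne0$, the first two equations in (3.2) determine $\pi$ from $\zeta$ and give $\gamma v=-\zeta\Pi f$. A nontrivial solution therefore exists if and only if
$$\gamma^2=\mathrm i\,q\cdot\Pi f .$$
So condition 3 holds as soon as $q\cdot\Pi f\ne0$.

The transversal part of $q$ is $\kappa\tau^\perp\ne0$. Hence, $q$ is not parallel to $n_1$, and the functional $q\cdot\Pi$ does not vanish. For fixed $U$ and $\mathrm D\tau$, the map $\nabla P\mapsto f$ is an affine bijection. Thus, $q\cdot\Pi f\ne0$ for all $\nabla P$ outside a plane.

For (L), we use the same weights. Row 5 gives $y=0$. Row 4 now also contains $\mathrm D^2\pi$ at order $\varepsilon^0$. It gives $\psi+\pi\tau=\mathrm i\zeta J$, where $J$ depends only on $U$ and $\mathrm D\sigma$. We obtain (3.2) with $q=\tau n$ and $n_2=\theta n$, and we conclude by varying $\nabla p$ at fixed $\mathrm D\sigma$. ∎

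### 3.2. Adjoint wave packets

Fix a real function $0\ne\chi\in C_c^\infty(\{\frac12<|X|<1\})$. Transposes refer to the bilinear pairing $\iint V\cdot\Phi\,\mathrm dx\,\mathrm dt$.

**Lemma 3.4.** *Let $\bar U$ have an unstable jet, and let $N\ge1$. There are functions*
$$\Phi_\varepsilon=e^{-\mathrm i\varphi/\varepsilon^6}\,\mathsf R_\varepsilon\,e^{-\gamma z}\sum_{j<N+9}\varepsilon^j\Psi_j(z,X)$$
*with $L^\top\Phi_\varepsilon=\mathcal O(\varepsilon^N)$, uniformly for $0\le t\le\varepsilon^2$. Each $\Psi_j$ is a polynomial in $z$ with smooth coefficients supported in $\operatorname{supp}\chi$. Moreover, $\Psi_0=\chi(X)\mathsf e$ for a constant vector $\mathsf e\ne0$.*

*Proof.* Taylor expansion of the coefficients gives $L_\varepsilon^\top=\sum_{j<N+9}\varepsilon^j\mathsf P_j$ plus an operator whose coefficients are $\mathcal O(\varepsilon^{N+9}(1+z)^{N+9})$. Here, $\mathsf P_0=\mathsf P(-\partial_z)^\top$, and the $\mathsf P_j$ have polynomial coefficients in $(z,X)$. Choose $0\neq\mathsf e\in\ker\mathsf P(\gamma)^\top$, and solve successively
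$$\mathsf P(\gamma-\partial_z)^\top\Psi_j=-\sum_{i=1}^je^{\gamma z}\mathsf P_i\big(e^{-\gamma z}\Psi_{j-i}\big).$$
A nonzero scalar differential operator with constant coefficients maps the polynomials onto themselves. Applying this to $\det\mathsf P(\gamma-\partial_z)$ and using the adjugate matrix, we find $\Psi_j$ of the stated form. The factor $e^{-\gamma z}$ absorbs all powers of $z$ in the remainder, and $\mathsf C_\varepsilon^{-1}=\mathcal O(\varepsilon^{-9})$. ∎

### 3.3. Proof of the first main result

**Theorem 3.5** (Ill-posedness). *Consider (O), (L), or $(\mathrm T_{\alpha,\beta})$ with $\alpha+2\beta\ne\frac{36}5$; the last case includes (T). Let $k\ge\ell$ and $7\ell\ge6k+30$. There is $\delta>0$ such that, for all $U_0$ in a residual subset of the ball $\{\|U_0\|_k<\delta\}$, there is no $t_0>0$ for which (1.1), (1.2) have a solution $U\in L^\infty(0,t_0;H^\ell(\mathbb T^3))$ with $U(0)=U_0$.*

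*Proof.* **Step 1: A necessary condition for solvability.** Suppose that $U_0$ has an unstable jet at $x=0$ and that a solution exists. By the equation, $\partial_t^i\partial_x^IU$ is a smooth function of the spatial derivatives of order at most $2i+|I|$. It is therefore bounded if $2i+|I|\le\ell-2$.

Let $\bar U$ be the Taylor polynomial of $U$ at $(0,0)$ made of the monomials $t^ix^I$ with $2i+|I|\le\ell-4$. It depends only on the derivatives of $U_0$ at $0$ up to order $\ell-4$. Let $\Phi_\varepsilon$ be given by Lemma 3.4 with $N=7\ell$, and set $W=U-\bar U$.

On $\{|x|\le\varepsilon,\ 0\le t\le\varepsilon^2\}$, Taylor's formula gives $|\partial_x^IW|\le C\varepsilon^{\ell-3-|I|}$ for $|I|\le\ell-2$. The derivatives of order $\ell-1$ and $\ell$ are bounded in $L^2$. On the unit ball $B$, we thus have
$$\|W(t,\varepsilon\,\cdot)\|_{H^\ell(B)}\le C\varepsilon^{\ell-3}.$$
The equation reads $LW=-\mathcal P(\bar U)-Q$, where $Q$ is the quadratic Taylor remainder of $\mathcal N$ in $(W,\mathrm DW,\mathrm D^2W)$. Since $H^{\ell-2}(B)$ is an algebra,
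$$\|Q(t,\varepsilon\,\cdot)\|_{H^{\ell-2}(B)}\le C\varepsilon^{2\ell-10}.$$
Testing with $\Phi_\varepsilon$ on $0\le t\le\varepsilon^2$ yields
$$\int W\cdot\Phi_\varepsilon\Big|_{t=0}=\int W\cdot\Phi_\varepsilon\Big|_{t=\varepsilon^2}+\iint W\cdot L^\top\Phi_\varepsilon+\iint(\mathcal P(\bar U)+Q)\cdot\Phi_\varepsilon .$$
The first term on the right is exponentially small, since $z\ge1/\varepsilon$ there. The second is $\mathcal O(\varepsilon^{7\ell})$.

In the variable $X$, the phase of $\Phi_\varepsilon$ is $\varepsilon^{-5}$ times the function $\varphi(t,\varepsilon X)/\varepsilon$. This function has bounded derivatives, and its gradient is close to $n$. Each integration by parts in $X$ therefore gains $\varepsilon^5$. The smooth functions $\mathcal P(\bar U)$ and $\bar U(0,\cdot)$ contribute less than any power of $\varepsilon$. The term with $Q$ is bounded by
$$C\,\varepsilon^2\,\varepsilon^3\,\varepsilon^{5(\ell-2)}\,\varepsilon^{2\ell-10}.$$
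We conclude that
$$\int U_0\cdot\Phi_\varepsilon(0,\cdot)\,\mathrm dx=\mathcal O(\varepsilon^{7\ell-15})\qquad(\varepsilon\to0).\tag{3.3}$$

**Step 2: Data without a solution are dense.** For small $\delta$, Lemmata 3.2 and 3.3 show that data with an unstable jet at $0$ are dense in the ball. Indeed, choose $n\perp w(0)$, perturb $\tau(0)$ so that $\tau^\perp\ne0$, and then perturb $\mathrm DU_0(0)$ if necessary. Let $U_0$ be such a datum. If it has no solution, we are done, so assume that it has one.

Let $H^k_*$ be the closure in $H^k$ of the functions that vanish near $0$. Choose $i$ with $\mathsf e_i\ne0$, and let $V_\varepsilon$ be $e^{\mathrm in\cdot x/\varepsilon^6}\chi(x/\varepsilon)$ times the $i$th basis vector. Its real and imaginary parts lie in $H^k_*$, and
$$\Big|\int V_\varepsilon\cdot\Phi_\varepsilon(0,\cdot)\Big|\ge c\,\varepsilon^{12},\qquad\|V_\varepsilon\|_k\le C\varepsilon^{3/2-6k}.$$
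So $\Phi_\varepsilon(0,\cdot)$ has norm at least $c\,\varepsilon^{6k+21/2}$ as a functional on $H^k_*$. Since $6k+\frac{21}2<7\ell-15$, the uniform boundedness principle provides $U_1\in H^k_*$ that violates (3.3).

For $h\ne0$, the datum $U_0+hU_1$ has the same derivatives at $0$ as $U_0$ up to order $k-2$. A solution with this datum would lead to the same $\bar U$ and the same $\Phi_\varepsilon$. But $U_0+hU_1$ violates (3.3), so no solution exists.

**Step 3: Genericity.** For $j\in\mathbb N$, let $\mathcal G_j$ be the set of data in the ball that have a solution on $(0,1/j)$ with $H^\ell$-norm at most $j$. By the Arzelà–Ascoli theorem, such solutions form a relatively compact set in $C([0,1/j];H^{\ell-1})$. Hence, $\mathcal G_j$ is closed. By Step 2, it is nowhere dense, and so $\bigcup_j\mathcal G_j$ is meagre. ∎

**Remark 3.6.** The complement of $\mathcal G_j$ is open and dense. Thus, there are also smooth data, arbitrarily small in $H^k$, for which no solution stays bounded by $j$ in $H^\ell$ up to time $1/j$. Steps 1 and 2 are local in space, so boundary conditions cannot remove the obstruction.

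## 4. Existence of unique global solutions on the critical line

We now consider $(\mathrm T_{\alpha,\beta})$ with $\alpha+2\beta=\frac{36}5$, that is, $\kappa=0$. To construct solutions, we include an artificial viscosity $\lambda\ge0$: throughout this section, $D_t$ stands for $\partial_t+u\cdot\nabla-\lambda\Delta$.

Let $\mathcal L_UV$ be the left-hand side of rows 1–5, applied to $V$ with coefficients taken from $U$. In particular, $g$ becomes $\operatorname{div}y+\tau:\mathrm Dv+w\cdot\nabla\pi$. The system reads $\mathcal L_UU=(0,0,0,F_4,F_5)$. We measure right-hand sides by
$$\|f\|_*=\|(f_1,f_2,f_3)\|_0+\|(f_4,f_5)\|_{-1}.$$

### 4.1. An energy estimate without loss of derivatives

**Lemma 4.1.** *There are $\delta,c,C>0$ with the following property. If $\|U\|_4+\|\partial_tU\|_2\le\delta$ and $0\le\lambda\le\delta$, there is a quadratic form $\mathcal H_U(V)$, uniformly equivalent to $\|V\|_0^2$, such that*
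$$\frac{\mathrm d}{\mathrm dt}\mathcal H_U(V)+c\,\mathcal H_U(V)\le C\big(\|\mathcal L_UV\|_*^2+|\langle V\rangle|^2\big)$$
*for all $V\in L^\infty_tH^2$ with $\partial_tV\in L^\infty_tL^2$.*

*Proof.* **Step 1: New unknowns.** All Fourier multipliers below are set to zero at $\xi=0$. Let $K=\sum\tau_{ij}K_{ij}(\mathrm D)$ be the operator with symbol $K(\tau,\xi/|\xi|)$, and let $\mathcal R_j$ be the multiplier $\xi_j/|\xi|$. Define the real self-adjoint operators
$$G=-\frac\alpha{54}\sum_{i,j}\mathcal R_i\tau_{ij}\mathcal R_j,\qquad N=(1+G)^{-1},\qquad H=\theta^{-1}(\mathbf 1+\tau)^{-1}.$$
We set $\hat V=(\pi,v,\hat\zeta,\psi,\hat y)$ with
$$\hat y=y+Kv,\qquad\hat\zeta=\zeta-\tfrac32GN\pi-N(w\cdot Hv).$$

A smooth multiplier $\mathsf m$ of degree zero satisfies $|\mathsf m(\xi)-\mathsf m(\xi')|\,|\xi'|\le C|\xi-\xi'|$. By Young's inequality for Fourier series,
$$\|[\mathsf m(\mathrm D),a]\nabla h\|_0\le C\|a\|_3\|h\|_0.\tag{4.1}$$
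The operators $K$, $G$, $N-1$, $H-\mathbf 1$, and $Nw\cdot H$ have norm $\mathcal O(\delta)$ on $H^{-1}$, $L^2$, and $H^1$. By (4.1) and the identity $[D_t,N]=-N[D_t,G]N$, their commutators with $D_t$, applied to $h$, are bounded in $L^2$ by $C\delta(\|h\|_0+\lambda\|h\|_1)$. Likewise, $[w\cdot\nabla,N]$ has norm $\mathcal O(\delta)$ on $L^2$. In particular, $V$ and $\hat V$ have equivalent norms in $L^2$ and in $H^1$.

**Step 2: The transformed system.** Put
$$e=\|\mathcal L_UV\|_*+\delta\big(\|V\|_0+\|(\psi,\hat y)\|_1\big)+\lambda\|V\|_1 .$$
We write $\approx$ for equality up to an error of size $Ce$, measured in $L^2$ for rows 1–3 and in $H^{-1}$ for rows 4–5.

Since $\kappa=0$, Lemma 2.1 and (4.1) give
$$\tfrac25(\operatorname{div}y+\tau:\mathrm Dv)\approx\tfrac25\operatorname{div}\hat y+G\operatorname{div}v .$$
Multiplying row 1 by $N$ and row 2 by $H$, we obtain
$$
\begin{aligned}
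\tfrac35ND_t\pi+\tfrac25N(w\cdot\nabla\pi)+\operatorname{div}v+\tfrac25\operatorname{div}\hat y&\approx0,\\
HD_tv+\nabla\pi+\operatorname{Div}\psi&\approx0,\\
\tfrac25D_t\zeta+G\operatorname{div}v+\tfrac25w\cdot\nabla\pi+\tfrac25\operatorname{div}\hat y&\approx0 .
\end{aligned}
$$
The first two relations and $1-GN=N$ imply
$$
\begin{aligned}
G\operatorname{div}v+\tfrac25w\cdot\nabla\pi&\approx-\tfrac35GND_t\pi+\tfrac25N(w\cdot\nabla\pi)\\
&\approx-\tfrac35GND_t\pi-\tfrac25N(w\cdot HD_tv).
\end{aligned}
$$
Hence, row 3 becomes $\frac25D_t\hat\zeta+\frac25\operatorname{div}\hat y\approx0$.

In row 5, the operator $\mathcal MK-\mathcal C_\tau$ contains only terms in which a derivative falls on $\tau$. Therefore, $\nu(\mathcal My+\mathcal C_\tau v)\approx\mathrm{Kn}\,\mathcal M\hat y$. Row 2 gives $\|D_tv\|_{-1}\le C(\|V\|_0+e)$, so $D_t(Kv)\approx0$. In the remaining terms of rows 4 and 5, we may replace $(y,\zeta,\nu)$ by $(\hat y,\hat\zeta,\mathrm{Kn})$. Altogether,
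$$A_0D_t\hat V+L_0\hat V+\big(\tfrac25N(w\cdot\nabla\pi),0,0,0,0\big)\approx0,\qquad A_0=\operatorname{diag}\big(\tfrac35N,H,\tfrac25,\tfrac12,\tfrac25\big).$$

The operator $A_0$ is self-adjoint and positive. The symmetric parts of $A_0u\cdot\nabla$ and $Nw\cdot\nabla$ have norm $\mathcal O(\delta)$ on $L^2$. We test with $\hat V$ and use (2.4). For $\mathcal E=(A_0\hat V,\hat V)$, this gives
$$\frac{\mathrm d\mathcal E}{\mathrm dt}+c\lambda\|\mathrm D\hat V\|_0^2+c\|(\psi,\hat y)\|_1^2\le Ce\big(\|V\|_0+\|(\psi,\hat y)\|_1\big).\tag{4.2}$$

**Step 3: Damping of the remaining fields.** Let $e'=e+\|(\psi,\hat y)\|_1$. Up to errors of size $Ce'$ in $H^{-1}$, the equations say
$$
\begin{gathered}
\partial_t\pi=-\tfrac53\operatorname{div}v,\qquad\partial_tv=-\nabla\pi,\qquad\partial_t\zeta=0,\\
\partial_t\psi=-2\operatorname{stf}\mathrm Dv,\qquad\partial_t\hat y=-\nabla(\pi+\zeta).
\end{gathered}
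$$
With $\Lambda=(-\Delta)^{-1}$, define
$$\mathcal J=2(\psi,\Lambda\mathrm Dv)+(v,\Lambda\nabla\pi)+(\hat y,\Lambda\nabla(\pi+\zeta)).$$
We have $|\operatorname{stf}(v\otimes n)|^2\ge\frac12|v|^2$. Denoting mean-free parts by a tilde, we get
$$
\begin{aligned}
\frac{\mathrm d\mathcal J}{\mathrm dt}&\le-\big(2-\tfrac53\big)\|\tilde v\|_0^2-\|\tilde\pi\|_0^2-\|\tilde\pi+\tilde\zeta\|_0^2+Ce'\|V\|_0\\
&\le-c\|V\|_0^2+C\big(e'^2+|\langle V\rangle|^2\big).
\end{aligned}
$$
Set $\mathcal H_U=\mathcal E+c_0\mathcal J$. Adding (4.2), and choosing first $c_0$ and then $\delta$ small, proves the lemma. ∎

### 4.2. Proof of the second main result

**Theorem 4.2** (Global well-posedness). *Consider $(\mathrm T_{\alpha,\beta})$ with $\alpha+2\beta=\frac{36}5$, and let $k\ge5$. If $\|U_0\|_k$ is sufficiently small, then (1.1), (1.2) have a solution $U\in L^\infty(0,\infty;H^k(\mathbb T^3))$ with $U(0)=U_0$. It is unique in $L^\infty(0,t_0;H^5)$ for every $t_0>0$. There is a constant state $U_\infty$ with vanishing stress and heat flux such that*
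$$\|U(t)-U_\infty\|_k\le Ce^{-ct}\|U_0\|_k .$$
*Any two such solutions satisfy $\|U(t)-U'(t)\|_0\le Ce^{Ct}\|U_0-U_0'\|_0$.*

*Proof.* Let first $U_0$ be smooth and $0<\lambda\le\delta$. The second-order symbol is block triangular with positive definite diagonal blocks, so the system is parabolic in the sense of Petrovskii. It therefore has a smooth local solution, which continues as long as its $H^k$-norm stays bounded [18, Ch. 15].

Consider a time interval on which $\|U\|_k\le\delta_1$, where $\delta_1$ is so small that Lemma 4.1 applies. Put
$$\mathcal D=\|\mathrm DU\|_{k-1}+|\langle(\tau,w)\rangle| .$$
We claim that
$$\|\mathcal L_U\partial^IU\|_*\le C\delta_1\mathcal D\qquad\text{for }1\le|I|\le k.\tag{4.3}$$
The first two properties of $F_4,F_5$ give $\|(F_4,F_5)\|_{k-1}\le C\delta_1\mathcal D$. The commutators of $\partial^I$ with the first-order terms are bounded in $L^2$ by the usual product estimates. The same holds for the second-order terms when at least two derivatives fall on the coefficient. When exactly one does, the term is a Lipschitz function of size $C\delta_1$ times a derivative of $U$ of order at most $k+1$. Such terms are bounded in $H^{-1}$, and they occur only in rows 4 and 5. This proves (4.3).

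Averaging rows 4 and 5 shows that $\langle\tau\rangle$ and $\langle w\rangle$ are linearly damped, up to errors $\mathcal O(\delta_1\mathcal D)$. By Lemma 4.1 and (4.3), the quantity
$$\sum_{1\le|I|\le k}\mathcal H_U(\partial^IU)+|\langle(\tau,w)\rangle|^2,$$
which is equivalent to $\mathcal D^2$, decays exponentially if $\delta_1$ is small.

In rows 1–3, the spatial terms have mean zero once their coefficients are frozen at $\langle U\rangle$. By Poincaré's inequality, $|\frac{\mathrm d}{\mathrm dt}\langle(P,u,\eta)\rangle|\le C\mathcal D^2$. Hence, $\|U(t)\|_k\le C\|U_0\|_k$ with $C$ independent of $t$ and $\lambda$. For small data, the solution is thus global and satisfies the decay estimate. We now let $\lambda\to0$ and approximate $U_0$ in $H^k$ by smooth data. A subsequence converges in $C_{\rm loc}([0,\infty);H^{k-1})$ to a solution with the same bounds.

For two small solutions, $V=U-U'$ satisfies $\|\mathcal L_UV\|_*\le C\|V\|_0$. Indeed, $\mathrm DV$ appears on the right-hand side only in rows 4 and 5, and it has Lipschitz coefficients there. Lemma 4.1 and Gronwall's inequality give the stability estimate. Any solution in $L^\infty_tH^5$ is continuous in $H^4$, so uniqueness in this class follows by continuation. ∎

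**Corollary 4.3.** *Let $k\ge30$. The closure $(\mathrm T_{\alpha,\beta})$ admits local $H^k$-solutions for all small $H^k$-data if and only if $\alpha+2\beta=\frac{36}5$.*

## 5. Existence of unique solutions for the steady wall problem

In the linear steady theory, $u$ and $\theta$ are only as regular as the sources. The terms $u\cdot\nabla u$, $u\cdot\nabla\eta$, and $\tau:\mathrm Du$ would therefore lose a derivative in a direct iteration. We keep the first two in the linear operator. For $\alpha=\beta=\frac{12}5$, a local change of variables removes the third.

### 5.1. Higher regularity for the linear problem

For a scalar operator $\mathcal T$, acting componentwise, consider
$$L_0V+\big(\langle\pi\rangle,\ \mathcal Tv,\ \tfrac25\mathcal T\zeta,\ 0,\ 0\big)=f\ \text{ in }\Omega,\qquad v_n=0,\quad B_\Gamma V=f_\Gamma\ \text{ on }\Gamma.\tag{5.1}$$
Here, $B_\Gamma$ is the linearization of the left-hand side of (1.4), and $\vartheta=\frac25(\pi+\zeta)$ is the temperature perturbation. After integration by parts, rows 4–5 and $B_\Gamma V=f_\Gamma$ take the weak form
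$$\mathcal A((\psi,y),\mathcal V)-(v,\operatorname{Div}\psi_*)-(\vartheta,\operatorname{div}y_*)=\mathcal F(\mathcal V)\qquad\forall\,\mathcal V=(\psi_*,y_*)\in H^1.\tag{5.2}$$
The form $\mathcal A$ is that of [9, Sec. 2] with $\epsilon^{\rm w}=0$. It consists of volume terms of order at most one in each argument, and of boundary terms of order zero with smooth coefficients. We use three results from [9, Secs. 3 and 4]:

- **(A)** $\mathcal A$ is coercive on $H^1(\Omega;\mathbb R^{3\times3}_{\rm stf}\times\mathbb R^3)$.
- **(B)** The map $(\psi_*,y_*)\mapsto(\operatorname{Div}\psi_*,\operatorname{div}y_*)$ from this space to $L^2$ has a bounded right inverse.
- **(C)** Prescribe $\mathcal F\in(H^1)'$ and $L^2$-values for $\nabla\pi+\operatorname{Div}\psi$, $\operatorname{div}y$, and $\operatorname{div}v$, the last with mean zero. Then (5.2) has a solution with $(\psi,y,\pi)\in H^1$, $(v,\vartheta)\in L^2$, $\langle\pi\rangle=0$, and $v_n=0$.

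We define
$$\|V\|_{X_j}=\|(\pi,v,\zeta)\|_j+\|(\psi,y)\|_{j+1},\qquad|f|_j=\|(f_1,f_2,f_3)\|_j+\inf\|(F^0,F^1)\|_j .$$
The infimum runs over all representations $\mathcal F(\mathcal V)=(F^0,\mathcal V)+(F^1,\mathrm D\mathcal V)$. For $j\ge1$, it is equivalent to $\|(f_4,f_5)\|_{j-1}+\|f_\Gamma\|_{H^{j-1/2}(\Gamma)}$. This follows from the trace theorem and from regularity for the Neumann problem for $1-\Delta$.

Fix $k\ge4$. We assume that $\mathcal T$ is bounded on $H^j$ for $0\le j\le k$, and that for these $j$
$$(\mathcal Th,h)\ge-C\delta\|h\|_0^2,\qquad\|\mathcal Th\|_{j-1}\le C\delta\|h\|_j,\qquad\|[\mathsf D,\mathcal T]h\|_0\le C_{\mathsf D}\,\delta\|h\|_j .\tag{5.3}$$
The last bound is required for every differential operator $\mathsf D$ of order at most $j$ with smooth coefficients.

**Lemma 5.1** (Regularity). *Let $\delta$ be small and $0\le j\le k$. Every solution $V\in X_j$ of (5.1) satisfies $\|V\|_{X_j}\le C|f|_j$, where $C$ depends on $\mathcal T$ only through (5.3). If $\mathcal T=0$, a solution in $X_j$ exists whenever $|f|_j<\infty$.*

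*Proof.* **Step 1: The case $j=0$.** Rows 1 and 2 show that $\operatorname{div}v\in L^2$ and $\pi\in H^1$. We test rows 1–3 with $(\pi,v,\zeta)$ and (5.2) with $(\psi,y)$. The coupling terms cancel, and (A) gives
$$\|(\psi,y)\|_1^2+|\langle\pi\rangle|^2\le C|f|_0\|V\|_{X_0}+C\delta\|V\|_{X_0}^2 .$$
By (B) and (5.2), we have $\|(v,\vartheta)\|_0\le C(\|(\psi,y)\|_1+|f|_0)$. By Nečas' inequality and row 2,
$$\|\pi-\langle\pi\rangle\|_0\le C\|\nabla\pi\|_{-1}\le C\big(\|\psi\|_0+\delta\|v\|_0+|f|_0\big).$$
For small $\delta$, these three bounds prove the estimate.

**Step 2: Tangential derivatives.** Let $j\ge1$, assume the estimate for $j-1$, and put $e=|f|_j+\delta\|V\|_{X_j}$. The induction hypothesis and row 2 give
$$\|V\|_{X_{j-1}}+\|\pi\|_j\le Ce .$$
Let $Y$ be a smooth vector field on $\overline\Omega$ that is tangent to $\Gamma$, and write $\partial_Y=Y\cdot\nabla$. The Lie bracket $v_Y=\partial_Yv-(\mathrm DY)v$ has vanishing normal trace, and
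$$\operatorname{div}v_Y=\partial_Y\operatorname{div}v-v\cdot\nabla\operatorname{div}Y .$$
We claim that $(\partial_Y\pi,v_Y,\partial_Y\zeta,\partial_Y\psi,\partial_Yy)$ solves (5.1) with data $f_Y$ such that $|f_Y|_{j-1}\le Ce$.

In rows 1–3, the new terms are bounded in $H^{j-1}$ by $C(\|V\|_{X_{j-1}}+\|\pi\|_j+\delta\|V\|_{X_j})$. This follows from (5.3) and the formula for $\operatorname{div}v_Y$.

In (5.2), we write the boundary integrals as volume integrals by the divergence theorem, and we test with $-\partial_Y\mathcal V-(\operatorname{div}Y)\mathcal V$ for smooth $\mathcal V$. Integration by parts along $Y$ produces no boundary terms. The commutators pair $(\mathcal V,\mathrm D\mathcal V)$ with smooth multiples of $\psi,y,\mathrm D\psi,\mathrm Dy,v,\vartheta,F^0,F^1$. All of these are bounded in $H^{j-1}$ by $Ce$. This proves the claim, and the induction hypothesis yields
$$\|\partial_YV\|_{X_{j-1}}\le Ce.\tag{5.4}$$

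**Step 3: Normal derivatives.** Extend $n$ smoothly to $\overline\Omega$, with $|n|=1$ on a collar of $\Gamma$. Let $\partial_n$ be $n\cdot\nabla$ times a cutoff that is supported in the collar and equals one near $\Gamma$. The fields $\partial_i-n_i\partial_n$ are tangent to $\Gamma$. By (5.4), it remains to bound
$$v'=\partial_n^jv,\qquad\zeta'=\partial_n^j\zeta,\qquad\psi'=\partial_n^{j+1}\psi,\qquad y'=\partial_n^{j+1}y .$$
Write $\equiv$ for equality up to an error of size $Ce$ in $L^2$. Applying $\partial_n^{j-1}$ to rows 1, 4, and 5 gives
$$v'\cdot n\equiv0,\qquad\operatorname{stf}(v'\otimes n)\equiv\mathrm{Kn}\operatorname{Stf}(\psi'\otimes n)n,\qquad\zeta'n\equiv\mathrm{Kn}\,M(n)y' .\tag{5.5}$$
Next, apply $\partial_n^j$ to row 3 and $\partial_n^{j-1}\operatorname{curl}$ to row 2. With $\omega=\partial_n^{j-1}\operatorname{curl}v\equiv n\times v'$, we get
$$\mathcal T\zeta'+y'\cdot n\equiv0,\qquad\mathcal T\omega+n\times\psi'n\equiv0.\tag{5.6}$$

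By (5.5), $y'\cdot n\equiv\frac5{18\mathrm{Kn}}\zeta'$. Testing the first relation in (5.6) with $\zeta'$ therefore gives $\|\zeta'\|_0+\|y'\|_0\le Ce$.

By (5.5) and (2.3), we also have $\|v'\|_0+\|\omega\|_0\le C(\|\psi'\|_0+e)$ and
$$(n\times\psi'n,\omega)\ge(\psi'n,v')-Ce\|\psi'\|_0\ge c\|\psi'\|_0^2-Ce\|\psi'\|_0 .$$
Testing the second relation in (5.6) with $\omega$ gives $\|\psi'\|_0+\|v'\|_0\le Ce$. Hence, $\|V\|_{X_j}\le C(|f|_j+\delta\|V\|_{X_j})$, and we absorb the last term.

**Step 4: Existence for $\mathcal T=0$.** Set $\langle\pi\rangle=\langle f_1-f_3\rangle$. Rows 1 and 3 then prescribe a mean-free value of $\operatorname{div}v$. So (C), applied to $\pi-\langle\pi\rangle$, gives a solution in $X_0$ with $\zeta=\frac52\vartheta-\pi$.

Suppose that this solution lies in $X_{j-1}$. Then $\pi\in H^j$ by row 2. Pull $V$ back by the flow of $Y$ at time $h$, treating $v$ as a vector field and the other unknowns componentwise. The transformed coefficients are smooth in $h$. The difference quotient in $h$ thus solves (5.1) with the same kinds of terms as in Step 2, bounded uniformly in $h$. This proves (5.4).

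The relations (5.5) and (5.6) now hold between distributions, up to $L^2$-functions. They form a linear algebraic system for $(v',\zeta',\psi',y')$ with smooth coefficients. The computation in Step 3, read pointwise, shows that this system is injective. It has a smooth left inverse, and so $V\in X_j$. ∎

For $\mathcal T=0$, Lemma 5.1 is the higher regularity anticipated in [9], in the case of impermeable walls.

### 5.2. The linear problem with transport

We set $|\!|\!|V|\!|\!|_j=\|V\|_{X_j}+\|\pi\|_{j+1}$.

**Lemma 5.2.** *Let $a\in H^k(\Omega;\mathbb R^3)$ satisfy $a_n=0$ and $\|a\|_k\le\delta$, with $\delta$ small. Let $2\le j\le k$ and $|f|_j<\infty$. Then (5.1) with $\mathcal T=a\cdot\nabla$ has a unique solution in $X_j$, and $|\!|\!|V|\!|\!|_j\le C|f|_j$.*

*Proof.* Integration by parts and product estimates show that $a\cdot\nabla$ satisfies (5.3). It is unbounded, so we approximate it. Let first $a$ be smooth, with flow $\phi_t$ on $\overline\Omega$. For small $h>0$, the resolvent
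$$J_h=(1+h\,a\cdot\nabla)^{-1},\qquad J_hv=\int_0^\infty e^{-t}\,v\circ\phi_{-ht}\,\mathrm dt,$$
has norm at most $2$ on $H^i$ for $0\le i\le k$. The operator $\mathcal T_h=a\cdot\nabla J_h=(1-J_h)/h$ is bounded on these spaces. It satisfies (5.3) uniformly in $h$, because
$$(\mathcal T_hv,v)=(a\cdot\nabla J_hv,J_hv)+h\|\mathcal T_hv\|_0^2,\qquad[\mathsf D,\mathcal T_h]=J_h[\mathsf D,a\cdot\nabla]J_h .$$
Lemma 5.1 and the method of continuity along $t\mathcal T_h$, $0\le t\le1$, give solutions for $\mathcal T_h$ with $\|V_h\|_{X_j}\le C|f|_j$. Since $J_hV_h-V_h\to0$ in $L^2$, a weak limit solves the problem for $a\cdot\nabla$. For general $a$, we approximate in $H^k$ by smooth tangent fields and take another weak limit. Step 1 of the previous proof applies to solutions in $X_j$ and gives uniqueness.

Finally, row 2 and $a_n=v_n=0$ yield the Neumann problem
$$
\begin{aligned}
\Delta\pi&=\operatorname{div}(f_2-\operatorname{Div}\psi)-a\cdot\nabla\operatorname{div}v-\operatorname{tr}(\mathrm Da\,\mathrm Dv)&&\text{in }\Omega,\\
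n\cdot\nabla\pi&=n\cdot(f_2-\operatorname{Div}\psi)+v\cdot(a\cdot\nabla)n&&\text{on }\Gamma .
\end{aligned}
$$
By row 1, $\operatorname{div}v\in H^j$. The right-hand sides are therefore bounded in $H^{j-1}(\Omega)$ and $H^{j-1/2}(\Gamma)$, and $\|\pi\|_{j+1}\le C|f|_j$. ∎

### 5.3. Proof of the third main result

We introduce
$$\hat w=w+\tau u=\frac{s+\sigma u}{p},\qquad\hat U=(P,u,\eta,\tau,\hat w).$$

**Theorem 5.3** (Well-posedness of the wall problem). *Consider $(\mathrm T_{\alpha,\beta})$ with $\alpha=\beta=\frac{12}5$ on a bounded smooth domain, and let $k\ge4$. There are $\delta,\delta_0,C>0$ such that, whenever*
$$\mathfrak d:=\|(b,r)\|_k+\|(u^{\rm w},\theta^{\rm w}-1)\|_{H^{k+1/2}(\Gamma)}\le\delta_0,$$
*the steady equations (1.1), (1.2) with $u_n=0$ and (1.4) have exactly one solution with $\int_\Omega\ln p\,\mathrm dx=0$ and $|\!|\!|\hat U|\!|\!|_k\le\delta$. It satisfies*
$$\|(P,\tau,\hat w)\|_{k+1}+\|(u,\eta)\|_k\le C\mathfrak d ,$$
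*and it depends Lipschitz continuously on the data in the norm $|\!|\!|\cdot|\!|\!|_{k-1}$.*

*Proof.* **Step 1: Reformulation.** Add $\langle P\rangle$ to the left-hand side of row 1. We write the resulting problem as (5.1) for $V=\hat U$, with $\mathcal T=u\cdot\nabla$ and data $f=f(\hat U)$. Since $g=\operatorname{div}\hat w-u\cdot\operatorname{Div}\tau+w\cdot\nabla P$, we find
$$
\begin{aligned}
f_3&=\tfrac25\big(\tfrac rp+u\cdot\operatorname{Div}\tau-w\cdot\nabla P\big),\qquad f_1=f_3-\tfrac35u\cdot\nabla P,\\
f_2&=\tfrac b\rho+(1-\theta)(\nabla P+\operatorname{Div}\tau)-\theta\tau\nabla P .
\end{aligned}
$$
These terms contain no derivatives of $u$ or $\eta$.

In row 5, we use $\operatorname{Div}\operatorname{stf}\mathrm Du=\frac12\Delta u+\frac16\nabla\operatorname{div}u$. For $\alpha=\beta=\frac{12}5$, this gives
$$\mathcal Mw+\mathcal C_\tau u=\mathcal M\hat w-\tfrac25\tau\nabla\operatorname{div}u+\big(\text{terms of the types }\mathrm D\tau\,\mathrm Du\text{ and }u\,\mathrm D^2\tau\big).$$
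In the second term, we substitute $\operatorname{div}u=f_1-\frac25\operatorname{div}\hat w-\langle P\rangle$ from row 1. Then $f_4$ and $f_5$ are smooth functions of $\hat U$, $\mathrm D\hat U$, $\mathrm D^2(P,\tau,\hat w)$, $r$, and $\nabla r$.

On the boundary, (1.5) shows that the derivative terms of $\hat R$ and $\hat\triangle$ are
$$-\tfrac{24}5\mu\theta\operatorname{stf}(\mathrm Dw+\tau\,\mathrm Du)\qquad\text{and}\qquad-12\mu\theta\operatorname{tr}(\mathrm Dw+\tau\,\mathrm Du).$$
The matrix $\mathrm Dw+\tau\,\mathrm Du$ differs from $\mathrm D\hat w$ by a term of the type $u\,\mathrm D\tau$. Thus, $f_\Gamma$ is a smooth function of $x$, $\hat U$, $\mathrm D\tau$, $\mathrm D\hat w$, and the wall data.

Every component of $f$ is a linear expression in the data plus a term that vanishes to second order. For $j\in\{k-1,k\}$, the spaces $H^{j-1}(\Omega)$ and $H^{j-1/2}(\Gamma)$ are algebras. On the set $\mathcal S=\{|\!|\!|\hat U|\!|\!|_k\le\delta,\ u_n=0\}$, we therefore have
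$$
\begin{aligned}
|f(\hat U)|_k&\le C\big(\mathfrak d+|\!|\!|\hat U|\!|\!|_k^2\big),\\
|f(\hat U)-f(\hat U')|_{k-1}&\le C(\mathfrak d+\delta)\,|\!|\!|\hat U-\hat U'|\!|\!|_{k-1}.
\end{aligned}\tag{5.7}
$$

**Step 2: Fixed point.** For $\hat U\in\mathcal S$, let $V$ be the solution from Lemma 5.2 with $a=u$ and data $f(\hat U)$. By (5.7), $V\in\mathcal S$ if first $\delta$ and then $\delta_0$ are small.

The difference $V-V'$ of two images solves (5.1) with $a=u$. Its data are $f(\hat U)-f(\hat U')$ together with multiples of $(u-u')\cdot\nabla v'$ and $(u-u')\cdot\nabla\zeta'$, where $v',\zeta'$ are components of $V'$. The latter terms are bounded in $H^{k-1}$ by $C\delta\|u-u'\|_{k-1}$. By Lemma 5.2 with $j=k-1$, the map $\hat U\mapsto V$ is a contraction for $|\!|\!|\cdot|\!|\!|_{k-1}$.

The set $\mathcal S$ is complete in this norm by weak compactness, so there is a unique fixed point. The bound by $C\mathfrak d$ follows from (5.7), and the same difference estimate gives the Lipschitz dependence on the data.

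**Step 3: The added term vanishes.** Subtracting row 3 from the modified row 1 gives
$$\operatorname{div}(\rho u)+\rho\langle P\rangle=0 .$$
Integrating over $\Omega$ and using $u_n=0$, we find $\langle P\rangle=0$. The fixed point thus solves the original problem. Conversely, every solution in $\mathcal S$ with $\langle P\rangle=0$ is a fixed point. ∎

## 6. Conclusion and future work

In this paper, we showed that the linear stability of the R13 equations does not extend to nonlinear well-posedness. With the closures (O), (T), and (L), an arbitrarily small shear stress couples the shear and entropy waves, and generic Sobolev data have no solution. The flux (1.3) removes this coupling exactly when $\alpha+2\beta=\frac{36}5$. The choice $\alpha=\beta=\frac{12}5$ gives one model of super-Burnett order for which both the Cauchy problem and the steady wall problem are well-posed near equilibrium. Its linearization is the usual one, so the results of [4, 5, 9] continue to apply to it.

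Several questions remain open. Our constants depend on the Knudsen number, and the super-Burnett order is meant in the usual formal sense. Uniform estimates would be the first step towards a rigorous comparison with the Boltzmann equation. We have not treated large data, the time-dependent wall problem, or wall conditions whose linear part differs from the Onsager conditions. Finally, Theorem 3.5 concerns the evolution problem, and it does not decide whether the uncorrected closures admit steady solutions.
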